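\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\title{Quasi-invariance of SLE implies conformality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hH}{\mathbb{H}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\PPP}{\mathbf{P}}
\newcommand{\QQQ}{\mathbf{Q}}
\newcommand{\RRR}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\tk}{{\widetilde\kappa}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\dist}{dist}
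\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Cont}{Cont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
In this note, we determine all homeomorphisms under which SLE is quasi-invariant. If a homeomorphism sends chordal $\SLE_\kappa$ ($\kappa>0$) or the $\SLE_\kappa$ loop measure ($0<\kappa\le4$) to an absolutely continuous measure, then it is conformal or anticonformal. For $\kappa\ne\tk$, every homeomorphic image of $\SLE_\kappa$ is singular with respect to $\SLE_\tk$. No regularity of the homeomorphism is assumed.
\end{abstract}

\section{Introduction}

\subsection{Background}

L\'evy showed that conformal maps preserve planar Brownian motion up to a time change. The converse is also classical: a homeomorphism with this property is conformal or anticonformal; see~\cite{BCD79}. Schramm--Loewner evolution (SLE)~\cite{Sch00} is conformally invariant by construction. Lawler, Schramm and Werner~\cite{LSW03} found that it has a larger, approximate symmetry: a conformal map which is only defined near the curve changes its law by an explicit density. For loops, this conformal restriction property was studied in~\cite{Wer08,KS07}. It is satisfied by Zhan's SLE loop measure~\cite{Zha21}, and Baverez and Jego~\cite{BJ24} proved that it characterizes this measure for $\kappa\le4$.

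These works start from the symmetries and find the measure. The converse problem is to start from the measure and find all homeomorphisms under which it is \emph{quasi-invariant}, i.e.\ which preserve its null sets. For translations of Wiener space, the answer is the Cameron--Martin theorem.

This problem was recently solved for the welding homeomorphism of the SLE loop, on which homeomorphisms of the \emph{circle} act by composition. Baverez and Jego~\cite{BJ25} proved quasi-invariance under analytic diffeomorphisms, and Fan and Sung~\cite{FS25} under the Weil--Petersson class. Fan~\cite{Fan26} then showed that the Weil--Petersson class is optimal for $\kappa\in(0,4)$.

In this note, we solve the problem for the curves themselves, on which homeomorphisms of the \emph{plane} act. To our knowledge this case has not been treated before. Our result says that the null sets of SLE determine both $\kappa$ and the conformal structure.

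\subsection{Main results}

Let $\hH$ be the upper half plane, and let $\G$ be the group of homeomorphisms of $\hH\cup\R\cup\{\infty\}$ that fix $0$ and $\infty$. Curves are considered modulo increasing reparametrization. Let $\PPP_\kappa$ be the law of chordal $\SLE_\kappa$ in $\hH$ from $0$ to $\infty$. We write $\varphi_\#$ for the pushforward under $\varphi$, and $\ll$ for absolute continuity.

\begin{theorem}\label{thm-chordal}
Fix $\kappa,\tk>0$ and $\varphi\in\G$.\\
(a) If $\kappa\ne\tk$, then $\varphi_\#\PPP_\kappa$ and $\PPP_\tk$ are mutually singular.\\
(b) If $\varphi_\#\PPP_\kappa\ll\PPP_\kappa$ or $\PPP_\kappa\ll\varphi_\#\PPP_\kappa$, then $\varphi(z)=\lambda z$ or $\varphi(z)=-\lambda\overline z$ for some $\lambda>0$.
\end{theorem}

Note that for $\kappa,\tk\le4$, a sample of $\SLE_\kappa$ can always be mapped onto a sample of $\SLE_\tk$ by an element of $\G$, since both are simple curves. Part (a) says that the two laws are nevertheless topologically different.

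We next turn to loops. For $\kappa\in(0,4]$, let $\mu_\kappa$ be the $\SLE_\kappa$ loop measure on the Riemann sphere $\hC$~\cite{Zha21}. For a domain $U\subset\hC$, let $\mu_\kappa^U$ be its restriction to the loops contained in $U$. By the conformal restriction property~\cite[Section 5]{Zha21} and reflection symmetry, $\varphi_\#\mu_\kappa^U$ and $\mu_\kappa^{\varphi(U)}$ have the same null sets whenever $\varphi$ is conformal or anticonformal. The following is the converse.

\begin{theorem}\label{thm-loop}
Fix $\kappa,\tk\in(0,4]$ and a homeomorphism $\varphi:U\to\wt U$ between two domains in $\hC$.\\
(a) If $\kappa\ne\tk$, then $\varphi_\#\mu^U_\kappa$ and $\mu^{\wt U}_\tk$ are mutually singular.\\
(b) If $\varphi_\#\mu^U_\kappa\ll\mu^{\wt U}_\kappa$, then $\varphi$ is conformal or anticonformal.
\end{theorem}

The difficulty is that $\varphi$ has no regularity, so it is not enough to understand $\varphi$ near a typical point. For example, if $c$ is the Cantor function, then $x+iy\mapsto x+c(x)+iy$ is a translation near almost every point. There are even non-M\"obius homeomorphisms of $\hC$ which are conformal off a curve of Hausdorff dimension one~\cite{Bis94}. We have to show that SLE detects all such defects.

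Our approach (called \textbf{the side test}) only records on which side of the curve finitely many points lie. Suppose $\kappa\le4$, $\varphi$ preserves orientation and $\varphi_\#\PPP_\kappa\ll\PPP_\kappa$. Let $f_t$ and $\wt f_t$ map the complements of $\eta[0,t]$ and $\varphi(\eta[0,t])$ conformally onto $\hH$, sending the tips to $0$ and fixing $\infty$, and consider
\begin{equation}\label{eq-psi}
\psi_t:=\wt f_t\circ\varphi\circ f_t^{-1}:\hH\to\hH .
\end{equation}
The density between the two laws is a continuous martingale, so it is almost constant on short time intervals. It follows that near $0$, the map $\psi_t$ almost preserves the joint law of the sides of points. Crucially, this holds \emph{uniformly in $t$} (Lemma~\ref{lem-uniform}), so it covers the exceptional times at which $\eta$ approaches a small set. We show in Section~\ref{section-side} that such a map must be close to a dilation. Hence $\eta$ cannot approach, in a non-degenerate way, a set on which $\varphi$ is distorted at all small scales. Such a set therefore has dimension at most $1-\frac\kappa8$. Since this number is less than $1$, a theorem of Kallunki and Koskela~\cite{KK00} shows that $\varphi$ is quasiconformal, and conformality follows.

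Several of these ideas have precedents. The criterion in~\cite{KK00} extends that of Heinonen and Koskela~\cite{HK95}, which Przytycki and Rohde~\cite{PR99} used to show that certain topological conjugacies in complex dynamics are quasiconformal. Nolin and Werner~\cite{NW09} proved the singularity of near-critical percolation interfaces by detecting a discrepancy at small scales. The device of identifying a map from the law of the image of an SLE arc, which we use in Lemma~\ref{lem-exact}, appears in~\cite{Xie26} for random maps that are known to be conformal.

\subsection{Discussions, applications and outlooks}

Theorem~\ref{thm-loop} gives the same rigidity for conformal loop ensembles (CLE). For $\kappa\in(\frac83,4]$, let $\CLE_\kappa$ be the law of the nested ensemble on $\hC$. Kemppainen and Werner~\cite{KW16} proved that it is M\"obius invariant.

\begin{theorem}\label{thm-cle}
Fix $\kappa,\tk\in(\frac83,4]$ and a homeomorphism $\varphi$ of $\hC$. If $\kappa\neq\tk$, then $\varphi_\#\CLE_\kappa$ and $\CLE_\tk$ are mutually singular. If $\varphi_\#\CLE_\kappa\ll\CLE_\kappa$, then $\varphi$ or $\overline\varphi$ is a M\"obius map.
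\end{theorem}
\begin{proof}
The intensity measure of $\CLE_\kappa$ is a positive multiple of $\mu_\kappa$~\cite{KW16,BJ24}. Hence a set of loops is $\mu_\kappa$-null if and only if it almost surely contains no loop of the ensemble. Both claims now follow from Theorem~\ref{thm-loop} with $U=\wt U=\hC$.
\end{proof}

We end with some comments and a question.
\begin{itemize}
\item Suppose a surface carrying a random curve is embedded in the plane in two ways, and that in each embedding the law of the curve is equivalent to that of SLE. By Theorem~\ref{thm-chordal}, the two embeddings differ by a conformal or anticonformal map. For a random surface, this applies conditionally on the surface and its embeddings.
\item For $\kappa<8$, absolute continuity in Theorem~\ref{thm-chordal} (b) cannot be weakened to non-singularity. Indeed, the curve avoids a small disk with positive probability, and $\varphi$ may be any homeomorphism which is the identity outside this disk. Part (b) also fails for $\kappa=0$.
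\item Suppose $\varphi\in\G$ is random and independent of $\eta$, and $\varphi(\eta)$ has the same law as $\eta$ after averaging over $\varphi$. We do not know whether $\varphi$ must be conformal or anticonformal.
\end{itemize}

\section{The side test}\label{section-side}

Throughout this section, $\kappa,\tk\in(0,4]$. Let $\Omega$ be the space of simple curves from $0$ to $\infty$ which lie in $\hH$ except for their endpoints. Then $\PPP_\kappa(\Omega)=1$~\cite{RS05}. For $\eta\in\Omega$, let $\chi_\eta$ be the indicator function of the component of $\hH\setminus\eta$ to the left of $\eta$. For a finite list $\bw=(w_1,\dots,w_k)$ of points in $\hH$, let $\Lambda_\kappa(\bw)$ be the law of $\chi_\eta(\bw):=(\chi_\eta(w_1),\dots,\chi_\eta(w_k))$ under $\PPP_\kappa$. For a homeomorphism $\psi$ of $\hH$ and a compact set $K\subset\hH$, define
\begin{equation*}
\err(\psi,K):=\sup_{k\ge1}\ \sup_{\bw\in K^k}\TV\big(\Lambda_\kappa(\bw),\Lambda_\tk(\psi(\bw))\big),
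\end{equation*}
where $\TV$ is the total variation distance. The goal of this section is the following.

\begin{proposition}\label{prop-stable}
Let $\psi_n$ be orientation-preserving homeomorphisms of $\hH$ with $|\psi_n(i)|=1$. Suppose $\err(\psi_n,K)\to0$ for every compact $K\subset\hH$. Then $\kappa=\tk$, and $\psi_n$ converges to the identity locally uniformly.
\end{proposition}

The proof has two ingredients. The first gives compactness of $(\psi_n)$. Let $d_\hH$ be the hyperbolic distance, and let $\rho_\kappa(w,w'):=\PPP_\kappa[\chi_\eta(w)\neq\chi_\eta(w')]$.

\begin{lemma}\label{lem-metric}
(a) We have $\rho_\kappa(w,w')\to0$ as $|w-w'|\to0$, uniformly for $w$ in a compact subset of $\hH$. In particular, $\Lambda_\kappa(\bw)$ is continuous in $\bw$.\\
(b) For each $\delta>0$ there is $c>0$ such that $\rho_\kappa(w,w')\ge c$ whenever $\sin\arg w$, $\sin\arg w'$ and $d_\hH(w,w')$ are all at least $\delta$.
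\end{lemma}

The second identifies the limit.

\begin{lemma}\label{lem-exact}
Let $\psi$ be an orientation-preserving homeomorphism of $\hH$ such that $\Lambda_\kappa(\bw)=\Lambda_\tk(\psi(\bw))$ for every finite list $\bw$. Then $\kappa=\tk$ and $\psi(w)=\lambda w$ for some $\lambda>0$.
\end{lemma}

We recall the facts about SLE that we need. In this section $\eta$ is parametrized by capacity. Its Loewner maps satisfy $\partial_tg_t=2/(g_t-W_t)$, where $W/\sqrt\kappa$ is a standard Brownian motion. Let $\theta_t(w):=\arg(g_t(w)-W_t)$. By Schramm's formula~\cite{Sch01} and the domain Markov property, for every finite stopping time $\tau$,
\begin{equation}\label{eq-schramm}
\PPP_\kappa\big[\chi_\eta(w)=1\,\big|\,\eta[0,\tau]\big]=F_\kappa(\theta_\tau(w)),\qquad
F_\kappa(\theta):=\frac{\int_0^\theta(\sin u)^{8/\kappa-2}du}{\int_0^\pi(\sin u)^{8/\kappa-2}du}.
\end{equation}
Since $g_t(w)=w+2t/w+o(t)$, for fixed $w=re^{i\theta}$ we have
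\begin{equation}\label{eq-expand}
\theta_t(w)-\theta=\frac{\sin\theta}{r}\,W_t-\frac{2\sin2\theta}{r^2}\,t+o(|W_t|+t)\qquad\text{as }t\to0 .
\end{equation}
Finally, the curve has Hausdorff dimension $1+\frac\kappa8$~\cite{Bef08}. With $a:=1-\frac\kappa8$, we have for $z\ne w$ in a compact subset of $\hH$ and $\eps>0$ (see~\cite{Bef08,LW13})
\begin{equation}\label{eq-moments}
\PPP_\kappa[\dist(z,\eta)\le\eps]\le C\eps^a,\qquad
\PPP_\kappa[\dist(z,\eta)\le\eps,\ \dist(w,\eta)\le\eps]\le C\eps^{2a}|z-w|^{-a}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem-metric}]
If $\chi_\eta(w)\ne\chi_\eta(w')$, then $\eta$ meets the segment $[w,w']$. Hence (a) follows from~\eqref{eq-moments}.

Suppose (b) fails along a sequence $(w_n,w_n')$. By symmetry and scaling, we may assume $|w_n|=1\le|w_n'|$. Along a subsequence, $w_n\to w\in\hH$, and either $w_n'\to w'\in\hH\setminus\{w\}$, or $w_n'\to w':=\infty$ and $\arg w_n'\to\vartheta$. In the second case we set $\theta_t(\infty):=\vartheta$ for all $t$. In both cases $\theta_t(w_n')\to\theta_t(w')$ almost surely. By~\eqref{eq-schramm},
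\begin{equation*}
\E\big|F_\kappa(\theta_t(w_n))-F_\kappa(\theta_t(w'_n))\big|\le\rho_\kappa(w_n,w_n')\to0 .
\end{equation*}
Therefore, almost surely, $\theta_t(w)=\theta_t(w')$ for all $t\ge0$. Let $\theta$ be the common value at $t=0$. Almost surely there are times $t\to0$ along which $|W_t|/t\to\infty$. Along these times,~\eqref{eq-expand} gives $\sin\theta/|w|=\sin\theta/|w'|$, where the right side is $0$ if $w'=\infty$. Hence $w'=w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-exact}]
We first show that $\psi$ maps $\SLE_\kappa$ to $\SLE_\tk$. Let $S\subset\hH$ be countable and dense. By assumption, we can couple $\eta\sim\PPP_\kappa$ and $\wt\eta\sim\PPP_\tk$ so that $\chi_\eta(w)=\chi_{\wt\eta}(\psi(w))$ for all $w\in S$. The set $\eta\cap\hH$ is the intersection of the closures in $\hH$ of $S\cap\{\chi_\eta=1\}$ and $S\cap\{\chi_\eta=0\}$, and similarly for $\wt\eta$ and $\psi(S)$. Hence $\psi$ maps $\eta\cap\hH$ onto $\wt\eta\cap\hH$, and the left side of $\eta$ onto the left side of $\wt\eta$. Since $\psi$ preserves orientation, it also preserves the direction of the curve. Thus $\psi(\eta(t))=\wt\eta(s(t))$ for an increasing homeomorphism $s$ of $(0,\infty)$.

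We use tildes for the objects associated with $\wt\eta$. Each $s(t)$ is a stopping time for $\wt\eta$, and $\eta[0,t]$ and $\wt\eta[0,s(t)]$ determine each other. By~\eqref{eq-schramm} and continuity in $t$, almost surely
\begin{equation}\label{eq-exact-1}
F_\kappa(\theta_t(w))=F_\tk\big(\wt\theta_{s(t)}(\psi(w))\big)\qquad\text{for all }t>0,\ w\in S.
\end{equation}
Letting $t\to0$ gives $\arg\psi(w)=\Theta(\arg w)$, where $\Theta:=F_\tk^{-1}\circ F_\kappa$ is a diffeomorphism of $(0,\pi)$.

We now find $|\psi|$ from the next term of the expansion. Fix a sample for which~\eqref{eq-exact-1} holds and for which there are $t_k\to0$ with $|\wt W_{s(t_k)}|/s(t_k)\to\infty$. Let $N_k:=|W_{t_k}|+t_k$. Along a subsequence, $(W_{t_k},t_k)/N_k\to(p,q)$ with $|p|+q=1$. We apply~\eqref{eq-expand} to both sides of~\eqref{eq-exact-1}. For $w=re^{i\theta}\in S$ this gives
\begin{equation}\label{eq-exact-2}
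F_\kappa'(\theta)\left(\frac{p\sin\theta}{r}-\frac{2q\sin2\theta}{r^2}\right)+o(1)
=F_\tk'(\Theta(\theta))\,\frac{\sin\Theta(\theta)}{|\psi(w)|}\cdot\frac{\wt W_{s(t_k)}}{N_k}\,(1+o(1)).
\end{equation}
The left side has a non-zero limit for some $w\in S$, so $\wt W_{s(t_k)}/N_k$ converges to a non-zero real number. We may thus pass to the limit in~\eqref{eq-exact-2}, and the resulting identity extends to all $w\in\hH$ by continuity. Its right side has constant sign. If $q\ne0$, then its left side changes sign for small $r$. Hence $q=0$, and for some $\lambda>0$,
\begin{equation}\label{eq-exact-3}
\psi(re^{i\theta})=\lambda r\,\frac{F_\tk'(\Theta(\theta))\sin\Theta(\theta)}{F_\kappa'(\theta)\sin\theta}\,e^{i\Theta(\theta)} .
\end{equation}
In particular, $\psi$ is a diffeomorphism of $\hH$ and preserves Hausdorff dimension. Since $\psi(\eta)=\wt\eta$, we get $\kappa=\tk$. Then $\Theta$ is the identity, and~\eqref{eq-exact-3} reads $\psi(w)=\lambda w$.
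\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-stable}]
Using lists of one and of two points, we get, locally uniformly in $w,w'\in\hH$,
\begin{equation}\label{eq-stable}
\arg\psi_n(w)\to F_\tk^{-1}(F_\kappa(\arg w)),\qquad
\rho_\tk(\psi_n(w),\psi_n(w'))\to\rho_\kappa(w,w').
\end{equation}
By Lemma~\ref{lem-metric} (a) for $\kappa$ and Lemma~\ref{lem-metric} (b) for $\tk$, the maps $\psi_n$ are equicontinuous on compact sets with respect to $d_\hH$. Moreover, $\psi_n(i)\to i$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging locally uniformly to a continuous map $\psi:\hH\to\hH$ with $\psi(i)=i$. By Lemma~\ref{lem-metric} (a), $\Lambda_\kappa(\bw)=\Lambda_\tk(\psi(\bw))$ for all $\bw$.

For $w\ne w'$ we have $\rho_\tk(\psi(w),\psi(w'))=\rho_\kappa(w,w')>0$. Hence $\psi$ is injective, and it is an open map by invariance of domain. We check that $\psi(\hH)$ is also closed in $\hH$. Suppose $\psi(w_k)$ converges in $\hH$. Then $\sin\arg w_k$ is bounded below by~\eqref{eq-stable}, and $\rho_\kappa(w_k,w_l)=\rho_\tk(\psi(w_k),\psi(w_l))\to0$ as $k,l\to\infty$. By Lemma~\ref{lem-metric} (b), $(w_k)$ is Cauchy for $d_\hH$ and hence converges in $\hH$.

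Thus $\psi$ is a homeomorphism of $\hH$. It preserves orientation, as the $\psi_n$ do. By Lemma~\ref{lem-exact}, $\kappa=\tk$ and $\psi$ is the identity.
\end{proof}

\section{From absolute continuity to conformality}\label{section-main}

In this section, we prove Theorems~\ref{thm-chordal} and~\ref{thm-loop}. Both are deduced from a version of the simple chordal case that only involves initial segments of the curve.

A homeomorphism need not preserve infinite capacity, so we change the parametrization. From now on, $\eta\in\Omega$ is parametrized so that
\begin{equation}\label{eq-clock}
\operatorname{hcap}(\eta[0,t])+\max_{u\le t}|\eta(u)|=t ,
\end{equation}
and $t$ runs over $[0,\infty)$ for every $\eta\in\Omega$. The objects $g_t$ and $\theta_t$ are those associated with the segment $\eta[0,t]$. Let $\F_t$ be the $\sigma$-algebra generated by this segment.

\begin{theorem}\label{thm-local}
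Fix $\kappa,\tk\in(0,4]$ and $\varphi\in\G$. Let $\PPP:=\PPP_\kappa$ and $\PPP':=(\varphi^{-1})_\#\PPP_\tk$.\\
(a) If $\PPP$ and $\PPP'$ are not mutually singular on $\F_T$ for some $T>0$, then $\kappa=\tk$.\\
(b) If $\PPP\ll\PPP'$ on $\F_T$ for every $T>0$, then $\varphi$ is conformal or anticonformal on $\hH$.
\end{theorem}

Composing $\varphi$ with $z\mapsto-\overline z$ does not change $\PPP'$. Until the end of Section~\ref{subsection-simple} we therefore assume that $\varphi$ preserves orientation, so that $\chi_{\varphi(\eta)}\circ\varphi=\chi_\eta$.

\subsection{Two estimates near the tip}

Given $\eta[0,t]$, let $\PPP_t$ be the law of the curve obtained by continuing it with an $\SLE_\kappa$ in $\hH\setminus\eta[0,t]$. Let $\PPP'_t$ be the law obtained by continuing it with the preimage under $\varphi$ of an $\SLE_\tk$ in $\hH\setminus\varphi(\eta[0,t])$. By the domain Markov property, these are the conditional laws of $\PPP$ and $\PPP'$ given $\F_t$. Let $\Delta_t(r)$ be the supremum, over finite lists $\bw$ of points in $\hH\cap B(\eta(t),r)$, of the total variation distance between the laws of $\chi_\eta(\bw)$ under $\PPP_t$ and $\PPP_t'$.

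\begin{lemma}\label{lem-uniform}
Fix $0<b<T$. Let $\QQQ$ be a probability measure on $\F_T$ with $\QQQ\ll\PPP$ and $\QQQ\ll\PPP'$. Then $\QQQ$-almost surely,
\begin{equation*}
\lim_{r\to0}\ \sup_{t\in\Q\cap(0,b]}\Delta_t(r)=0 .
\end{equation*}
\end{lemma}
\begin{proof}
In this proof, $\sup_t$ is taken over $\Q\cap(0,b]$, and $h,r$ range over $\{1/n:n\ge1\}$ with $h<T-b$. We use the following consequence of Doob's maximal inequality:
\begin{equation}\label{eq-doob}
\text{if } 1\ge X_n\downarrow0\text{ a.s., then }\sup\nolimits_t\E[X_n\,|\,\F_t]\downarrow0\text{ a.s.}
\end{equation}

We first compare the two laws up to time $t+h$. Let $\RRR\in\{\PPP,\PPP'\}$, and let $Z_t$ be the density of $\QQQ$ with respect to $\RRR$ on $\F_t$. By Lemma~\ref{lem-continuous}, we may take $Z$ to be continuous on $[0,T]$. A non-negative martingale stays at zero once it gets there, and $\QQQ[Z_T=0]=0$. Hence $Z$ is $\QQQ$-a.s.\ positive on $[0,T]$, and
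\begin{equation*}
X_h:=\sup\big\{(1-Z_u/Z_v)^+:\ 0\le u\le b,\ u\le v\le u+h\big\}\downarrow0\qquad\QQQ\text{-a.s. as }h\to0 .
\end{equation*}
Let $\QQQ_t$ be the conditional law of $\QQQ$ given $\F_t$. On $\F_{t+h}$, it has density $Z_{t+h}/Z_t$ with respect to $\RRR_t$. The total variation distance between $\QQQ_t$ and $\RRR_t$ on $\F_{t+h}$ is thus
\begin{equation*}
\E_\QQQ[(1-Z_t/Z_{t+h})^+\,|\,\F_t]\le\E_\QQQ[X_h\,|\,\F_t].
\end{equation*}
By~\eqref{eq-doob} for both choices of $\RRR$ and the triangle inequality,
\begin{equation}\label{eq-uniform-1}
\lim_{h\to0}\ \sup\nolimits_t\TV\big(\PPP_t|_{\F_{t+h}},\PPP'_t|_{\F_{t+h}}\big)=0\qquad\QQQ\text{-a.s.}
\end{equation}

We next control the curve after time $t+h$. Let $N_{h,r}$ be the event that $\dist(\eta(u),\eta[u+h,\infty))\le r$ for some $u\le b$. Every curve in $\Omega$ is simple and tends to $\infty$, so $N_{h,r}\downarrow\emptyset$ as $r\to0$. By~\eqref{eq-doob}, for each $h$ and $\RRR\in\{\PPP,\PPP'\}$,
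\begin{equation}\label{eq-uniform-2}
\lim_{r\to0}\ \sup\nolimits_t\RRR_t[N_{h,r}]=0
\end{equation}
holds $\RRR$-a.s. This is an $\F_b$-measurable statement, so it also holds $\QQQ$-a.s.

Finally, suppose $\eta_1,\eta_2\in\Omega\setminus N_{h,r}$ agree up to time $t+h$, where $t\le b$. We claim that $\chi_{\eta_1}=\chi_{\eta_2}$ on $B:=\hH\cap B(\eta_1(t),r)$. Identify $\hH$ with the unit disk. For $w\notin\eta_j$, $\chi_{\eta_j}(w)$ is the winding number around $w$ of the loop formed by $\eta_j$ and the negative real axis. Hence $\chi_{\eta_1}(w)-\chi_{\eta_2}(w)$ is the winding number of the loop formed by the two tails $\eta_j[t+h,\infty]$. This loop avoids the connected set $\eta_1[0,t]\cup B$, and its winding number around the boundary point $0$ is zero. The claim follows for $w\in B\setminus\eta_1[0,t+h]$, while both indicators vanish on $\eta_1[0,t+h]$.

Coupling the two curves optimally up to time $t+h$, we obtain
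\begin{equation*}
\Delta_t(r)\le\TV\big(\PPP_t|_{\F_{t+h}},\PPP'_t|_{\F_{t+h}}\big)+\PPP_t[N_{h,r}]+\PPP'_t[N_{h,r}].
\end{equation*}
We let $r\to0$ and then $h\to0$, and conclude by~\eqref{eq-uniform-2} and~\eqref{eq-uniform-1}.
\end{proof}

The second estimate is the usual second moment argument for hitting a set, where we also keep track of the angle.

\begin{lemma}\label{lem-hit}
Let $E\subset\hH$ be compact with Hausdorff dimension greater than $a=1-\frac\kappa8$. There is $s>0$ such that the following holds with positive $\PPP$-probability. There are $\eps_n\to0$, points $z_n\in E$, and a bounded sequence of positive rational times $t_n$, such that
\begin{equation}\label{eq-hit}
\dist(z_n,\R\cup\eta[0,t_n])\ge\eps_n,\qquad|z_n-\eta(t_n)|\le2\eps_n,\qquad\sin\theta_{t_n}(z_n)>s .
\end{equation}
\end{lemma}
\begin{proof}
Let $z\in E$ and $\eps<\dist(E,\R)$. Let $\tau=\tau_{z,\eps}$ be the first time that $|\eta(t)-z|=\eps$. Set $\Upsilon_t:=\Im g_t(z)/|g_t'(z)|$. By Koebe's quarter theorem and Schwarz's lemma, $\Upsilon_t$ is within a factor $2$ of $\dist(z,\R\cup\eta[0,t])$. The process
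\begin{equation*}
M_t:=\Upsilon_t^{-a}(\sin\theta_t(z))^{8/\kappa-1}
\end{equation*}
is a local martingale~\cite{RS05,LW13}, and it is bounded up to time $\tau$. By~\eqref{eq-schramm}, $\sin\theta_t(z)\to0$ as $t\to\infty$, so $M_t\to0$ on $\{\tau=\infty\}$. Hence $M_0=\E[M_\tau\mathbf 1_{\{\tau<\infty\}}]$.

Let $A_{z,\eps}:=\{\tau<\infty,\ \sin\theta_\tau(z)>s\}$. By~\eqref{eq-moments}, with constants depending only on $E$ and $\kappa$,
\begin{equation*}
c\,\eps^a\le\E\big[(\sin\theta_\tau(z))^{8/\kappa-1}\mathbf 1_{\{\tau<\infty\}}\big]\le\PPP[A_{z,\eps}]+Cs^{8/\kappa-1}\eps^a .
\end{equation*}
We fix $s$ small enough that $\PPP[A_{z,\eps}]\ge\frac c2\eps^a$.

By Frostman's lemma, there is a probability measure $\nu$ on $E$ with $\iint|z-w|^{-a}\nu(dz)\nu(dw)<\infty$. Let $Y_\eps:=\int\mathbf 1_{A_{z,\eps}}\nu(dz)$. Then $\E[Y_\eps]\ge\frac c2\eps^a$, and $\E[Y_\eps^2]\le C'\eps^{2a}$ by~\eqref{eq-moments}. By the Cauchy--Schwarz inequality, $\PPP[Y_\eps>0]$ is bounded below. Hence, with positive probability, there are $\eps_n\to0$ and $z_n\in E$ such that $A_{z_n,\eps_n}$ occurs for every $n$. The times $\tau_{z_n,\eps_n}$ are bounded since $\eta(t)\to\infty$. By continuity, every rational $t_n$ slightly smaller than $\tau_{z_n,\eps_n}$ satisfies~\eqref{eq-hit}.
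\end{proof}

\subsection{Rigidity of simple chordal SLE}\label{subsection-simple}

For a homeomorphism $\varphi$ between planar domains, let
\begin{equation*}
H_\varphi(z,r):=\frac{\max_{|w-z|=r}|\varphi(w)-\varphi(z)|}{\min_{|w-z|=r}|\varphi(w)-\varphi(z)|}.
\end{equation*}
Our estimates control $H_\varphi$ only along a sequence of radii and outside an exceptional set. The following theorem says that this is enough.

\begin{theorem}[\cite{KK00}]\label{thm-KK}
Suppose there are $H<\infty$ and a set $E$ of $\sigma$-finite one-dimensional Hausdorff measure such that $\liminf_{r\to0}H_\varphi(z,r)\le H$ for all $z\notin E$. Then $\varphi$ is quasiconformal.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
Recall $f_t,\wt f_t$ and $\psi_t$ from~\eqref{eq-psi}. Each of $f_t,\wt f_t$ is defined up to a positive factor. Once $f_t$ is chosen, we normalize $\wt f_t$ by $|\psi_t(i)|=1$. Under $\PPP_t$, the image of $\eta[t,\infty)$ by $f_t$ is an $\SLE_\kappa$. Under $\PPP'_t$, its image by $\wt f_t\circ\varphi$ is an $\SLE_\tk$. Both maps preserve the sides of points. Therefore, for compact $K\subset\hH$,
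\begin{equation}\label{eq-link}
f_t^{-1}(K)\subset B(\eta(t),r)\quad\Longrightarrow\quad\err(\psi_t,K)\le\Delta_t(r).
\end{equation}

For (a), the assumption provides a measure $\QQQ$ as in Lemma~\ref{lem-uniform}. Fix a sample for which the conclusion of that lemma holds with $b=T/2$, a rational $t\in(0,b]$, and a choice of $f_t$. The map $nf_t$ is another choice, and $(nf_t)^{-1}(K)$ shrinks to $\eta(t)$ as $n\to\infty$. By~\eqref{eq-link}, the corresponding maps~\eqref{eq-psi} satisfy the assumption of Proposition~\ref{prop-stable}. Hence $\kappa=\tk$.

For (b), consider for $m\ge1$ the compact set
\begin{equation*}
E_m:=\Big\{z:\ |z|\le m,\ \Im z\ge\tfrac2m,\ H_\varphi(z,r)\ge1+\tfrac1m\text{ for all }r\in(0,\tfrac1m]\Big\}.
\end{equation*}
We claim that $E_m$ has Hausdorff dimension at most $1-\frac\kappa8$. Suppose not. Then there is a curve $\eta$ which satisfies the conclusion of Lemma~\ref{lem-hit} for $E_m$, and also that of Lemma~\ref{lem-uniform} for $\QQQ=\PPP$ and all integers $b$. We fix this curve, and write $f_n,\wt f_n,\psi_n$ for the maps at time $t_n$. We normalize $f_n$ so that $u_n:=f_n(z_n)$ has modulus one.

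By~\eqref{eq-hit}, $\Im u_n>s$, and $\eps_n|f_n'(z_n)|$ is bounded above and below by positive constants. By Koebe's distortion theorem, for each compact $K\subset\hH$ there is $C_K$ with
\begin{equation*}
f_n^{-1}(K)\subset B(z_n,C_K\eps_n)\subset B\big(\eta(t_n),(C_K+2)\eps_n\big).
\end{equation*}
By~\eqref{eq-link}, Lemma~\ref{lem-uniform} and Proposition~\ref{prop-stable}, $\psi_n$ converges to the identity locally uniformly.

We now translate this back to $\varphi$. Let $c_n:=(\wt f_n^{-1})'(\psi_n(u_n))$, and consider the univalent maps
\begin{equation*}
A_n(v):=f_n(z_n+\eps_nv)\quad(v\in\D),\qquad B_n(u):=\frac{\wt f_n^{-1}(u)-\varphi(z_n)}{c_n}\quad(u\in\hH),
\end{equation*}
where $\D$ is the unit disk. Here $A_n(0)=u_n$, and $|A_n'(0)|$ is bounded above and below. The map $B_n$ vanishes with derivative $1$ at $\psi_n(u_n)$, and these points stay in a compact subset of $\hH$. Along a subsequence, $A_n$ and $B_n$ thus converge locally uniformly to univalent maps $A:\D\to\hH$ and $B:\hH\to\C$. Hence
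\begin{equation*}
\frac{\varphi(z_n+\eps_nv)-\varphi(z_n)}{c_n}=B_n\circ\psi_n\circ A_n(v)\to B\circ A(v)\qquad\text{locally uniformly on }\D .
\end{equation*}
Since $B\circ A$ is conformal, there is $r\in(0,1)$ with $H_{B\circ A}(0,r)<1+\frac1m$. Then $H_\varphi(z_n,r\eps_n)<1+\frac1m$ for large $n$ in the subsequence. This contradicts $z_n\in E_m$ and proves the claim.

It follows that $\bigcup_mE_m$ has one-dimensional Hausdorff measure zero. Outside this set we have $\liminf_{r\to0}H_\varphi(z,r)=1$. By Theorem~\ref{thm-KK}, $\varphi$ is quasiconformal, and so it is differentiable with positive Jacobian almost everywhere. At such a point, $H_\varphi(z,r)$ converges to the ratio of the two singular values of the differential. Hence $\overline\partial\varphi=0$ almost everywhere, and $\varphi$ is conformal by Weyl's lemma.
\end{proof}

We will use Theorem~\ref{thm-local} in other domains as follows. Let $D$ be a simply connected domain with two marked prime ends, and let $\varphi$ be a homeomorphism from $\overline D\subset\hC$ onto its image in $\hC$. Then $\varphi$ and $\varphi^{-1}$ preserve null-chains of crosscuts, so $\varphi$ induces a homeomorphism between the prime end compactifications of $D$ and $\varphi(D)$. After conjugation by Riemann maps, it is an element of $\G$.

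Also, by~\eqref{eq-clock}, the curve stays in $B(0,T)$ up to time $T$. To apply part (a), it is thus enough to have non-singularity for the curves stopped on exiting one neighborhood of the starting point. To apply part (b), it is enough to have absolute continuity for the curves stopped on exiting each neighborhood of the starting point whose closure does not contain the target.

\subsection{Rigidity of chordal SLE for all $\kappa$}

For $\kappa>4$, we apply Theorem~\ref{thm-local} to the outer boundary of the curve. We use the following form of SLE duality~\cite{Zha08b,Dub09,Zha10}. Fix $x\in\R\setminus\{0\}$. Stop $\eta\sim\PPP_\kappa$ when it first hits the ray $\{ux:u\ge1\}$, and let $\beta_x(\eta)$ be the boundary in $\hH$ of the unbounded component of the complement of the stopped curve. Then $\beta_x(\eta)$ is a simple arc from a real point $y$ with the sign of $x$ to a real point of the opposite sign. Given $y$, it is an $\SLE_{16/\kappa}(\underline\rho)$ from $y$ towards $\infty$ with finitely many boundary force points, run until it returns to $\R$. The positions and weights of the force points play no role here.

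\begin{proof}[Proof of Theorem~\ref{thm-chordal}]
The second assumption in (b) is the first one for $\varphi^{-1}$, so we only consider the first. For $\kappa,\tk\le4$, the result follows from Theorem~\ref{thm-local}. If exactly one of $\kappa,\tk$ exceeds $4$, then one curve is simple and the other is not~\cite{RS05}, which gives (a). Assume now that $\kappa,\tk>4$.

The arc $\beta_x$ is defined topologically, so $\varphi(\beta_x(\eta))=\beta_{\varphi(x)}(\varphi(\eta))$. Let $\alpha$ be the part of $\beta_x$ up to its first exit from $B(y,|y|/2)$. Then $\varphi(\alpha)$ is the part of $\varphi(\beta_x)$ up to a stopping time. Let $K(\alpha)$ and $K'(\alpha)$ be the conditional laws of the rest of $\beta_x$ given $\alpha$, under $\PPP_\kappa$ and $(\varphi^{-1})_\#\PPP_\tk$ respectively. Let $D:=\hH\setminus\alpha$, marked at the tip of $\alpha$ and at $\infty$.

The law $K(\alpha)$ is that of an $\SLE_{16/\kappa}(\underline\rho)$ in $D$ with no force point at the tip. Until it returns to $\partial D$, this is an $\SLE_{16/\kappa}$ weighted by a positive continuous local martingale~\cite{SW05}. Moreover, $\SLE_{16/\kappa}$ itself never returns to $\partial D$. Let $N$ be a bounded neighborhood of the tip in the prime end closure of $D$. Then, for curves stopped on exiting $N$, the law of $\SLE_{16/\kappa}$ in $D$ is equivalent to the restriction of $K(\alpha)$ to the event of exiting $N$ before returning to $\partial D$. The same holds for $\SLE_{16/\tk}$ in $\varphi(D)$, with $\varphi_\#K'(\alpha)$ and $\varphi(N)$.

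Suppose $\varphi_\#\PPP_\kappa$ and $\PPP_\tk$ are not mutually singular. By Lemma~\ref{lem-disintegrate}, there is $\alpha$ such that $K(\alpha)$ and $K'(\alpha)$ are not mutually singular. For small $N$, their common part gives positive mass to the event of exiting $N$ before returning to $\partial D$. Theorem~\ref{thm-local} (a) in $D$ then gives $16/\kappa=16/\tk$. This proves (a).

Suppose $\kappa=\tk$ and $\varphi_\#\PPP_\kappa\ll\PPP_\kappa$. By Lemma~\ref{lem-disintegrate}, $K(\alpha)\ll K'(\alpha)$ for almost every $\alpha$. By Theorem~\ref{thm-local} (b), $\varphi$ is conformal or anticonformal on $D$. For $x=1$ the domain $D$ contains $\hH\cap\{\Re z\le0\}$, and for $x=-1$ it contains $\hH\cap\{\Re z\ge0\}$. Hence $\varphi$ is conformal or anticonformal on $\hH$. As it fixes $0$ and $\infty$, this proves (b).
\end{proof}

\subsection{Rigidity of the SLE loop measure}

We reduce the loop case to the chordal case by conditioning on an arc of the loop. We use the following facts from~\cite[Theorems 4.1 and 4.2]{Zha21}. The measure $\mu_\kappa$ is $\sigma$-finite, M\"obius invariant and invariant under reversal. In particular, it does not matter whether loops are oriented, and we take them to be oriented. If $\Cont_\ell$ is the $(1+\frac\kappa8)$-dimensional Minkowski content measure on the loop $\ell$, then
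\begin{equation}\label{eq-root}
\Cont_\ell(dz)\,\mu_\kappa(d\ell)=\mu_{\kappa,z}(d\ell)\,d^2z ,
\end{equation}
where $\mu_{\kappa,z}$ is the measure on loops rooted at $z$. Under $\mu_{\kappa,z}$, given the loop up to a positive stopping time before its end, the rest is a chordal $\SLE_\kappa$ to $z$ in the complement of that part.

A homeomorphism need not preserve Minkowski content, so we need a Markov property that does not refer to a root. Let $V\subset\hC$ be a Jordan domain. A \emph{$V$-arc} of $\ell$ is the closure of a component of $\ell\cap V$, provided that it is not all of $\ell$. For a simple arc $\alpha$, let $K_\kappa(\alpha)$ be the law of chordal $\SLE_\kappa$ in $\hC\setminus\alpha$ from the end of $\alpha$ to its beginning.

\begin{lemma}\label{lem-resample}
Let $M_\kappa^V$ be the measure on pairs $(\alpha,\ell\setminus\alpha)$, where $\ell$ is sampled from $\mu_\kappa$ and $\alpha$ from the counting measure on the $V$-arcs of $\ell$. Then $M_\kappa^V=m\otimes K_\kappa$, where $m$ is a countable sum of finite measures.
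\end{lemma}
\begin{proof}
Let $m$ be the marginal of $\alpha$. It is a countable sum of finite measures, since $\mu_\kappa$ is $\sigma$-finite and a loop has countably many $V$-arcs. By M\"obius invariance, we may assume $\overline V\subset\C$. Every $V$-arc then has positive and finite content $\Cont(\alpha)$. By~\eqref{eq-root}, for non-negative measurable $F$,
\begin{equation*}
\int F\,dM^V_\kappa=\int_V\int\frac{F(\alpha_z,\ell\setminus\alpha_z)}{\Cont(\alpha_z)}\,\mu_{\kappa,z}(d\ell)\,d^2z ,
\end{equation*}
where $\alpha_z$ is the $V$-arc containing $z$, and the integrand is zero if there is none.

To find $\alpha_z$, we run $\ell$ forward from $z$ until it hits $\partial V$, and then backward from $z$ until it hits $\partial V$. After the first step, the rest of the loop is a chordal $\SLE_\kappa$. By reversibility~\cite{Zha08a} and the domain Markov property, after the second step the rest has law $K_\kappa(\alpha_z)$. Since $\Cont(\alpha_z)$ depends only on $\alpha_z$, the lemma follows.
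\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-loop}]
Let $V,V'$ be round disks with $\overline V\subset V'$ and $\overline{V'}\subset U$. For a loop $\ell\subset U$, the map $\varphi$ sends the $V$-arcs of $\ell$ to the $\varphi(V)$-arcs of $\varphi(\ell)$. For an arc $\alpha\subset\overline V$, let $K(\alpha)$ be the restriction of $K_\kappa(\alpha)$ to curves in $U$. Let $K'(\alpha)$ be the pushforward under $\varphi^{-1}$ of the restriction of $K_\tk(\varphi(\alpha))$ to curves in $\wt U$.

We first pass to a simply connected domain. Given $z\in V'\setminus\overline V$, join $\partial V'$ to an interior point of $\alpha$ by a simple arc $\gamma$ running in $V'\setminus(\alpha\cup\{z\})$. Then $D:=V'\setminus(\alpha\cup\gamma)$ is simply connected, contains $z$, and agrees with $\hC\setminus\alpha$ near both endpoints of $\alpha$. By the conformal restriction property of chordal SLE~\cite{LSW03,Law09}, $\SLE_\kappa$ in $D$ is equivalent to the restriction of $K_\kappa(\alpha)$ to curves in $D$. It is also equivalent to $K_\kappa(\alpha)$ for curves stopped on exiting a small neighborhood of the starting point. The same holds for $\SLE_\tk$ in $\varphi(D)$ and $K_\tk(\varphi(\alpha))$.

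Suppose $\varphi_\#\mu_\kappa^U$ and $\mu_\tk^{\wt U}$ are not mutually singular. Every loop in $U$ has a $V$-arc for some $V$ in a fixed countable family of disks as above. We can therefore choose $V$ such that the common part of $\mu^U_\kappa$ and $(\varphi^{-1})_\#\mu^{\wt U}_\tk$ gives positive mass to the loops with a $V$-arc. By Lemmas~\ref{lem-resample} and~\ref{lem-disintegrate}, there is $\alpha$ such that $K(\alpha)$ and $K'(\alpha)$ are not mutually singular. The same is then true for the curves stopped on exiting a small neighborhood of the starting point. Theorem~\ref{thm-local} (a) in $D$ gives $\kappa=\tk$. This proves (a).

Suppose $\kappa=\tk$ and $\varphi_\#\mu^U_\kappa\ll\mu^{\wt U}_\kappa$. Fix $z\in U$, and choose $V,V'$ with $z\in V'\setminus\overline V$. All round disks are M\"obius equivalent, so $M^V_\kappa\ne0$. By Lemmas~\ref{lem-resample} and~\ref{lem-disintegrate}, there is $\alpha$ with $K(\alpha)\ll K'(\alpha)$. Restricting to curves in $D$, we see that the image under $\varphi$ of $\SLE_\kappa$ in $D$ is absolutely continuous with respect to $\SLE_\kappa$ in $\varphi(D)$. By Theorem~\ref{thm-local} (b), $\varphi$ is conformal or anticonformal near $z$. Since $z$ is arbitrary and $U$ is connected, this proves (b).
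\end{proof}

\appendix
\section{Densities and conditional laws}

We equip curves modulo reparametrization with the uniform spherical distance and its Borel $\sigma$-algebra. The following two standard facts were used in Section~\ref{section-main}.

\begin{lemma}\label{lem-continuous}
Let $\kappa\in(0,4]$, $\varphi\in\G$ and $\RRR:=(\varphi^{-1})_\#\PPP_\kappa$. For every $\RRR$-integrable $Z$, the martingale $\E_\RRR[Z\,|\,\F_t]$ has a continuous version.
\end{lemma}
\begin{proof}
Let $(\mathcal B_s)$ be the completed filtration of the driving function of $\varphi(\eta)$. This is a Brownian filtration, so $N_s:=\E_\RRR[Z\,|\,\mathcal B_s]$ has a continuous version. Let $s(t)$ be the capacity time at which $\varphi(\eta)$ reaches $\varphi(\eta(t))$. It is a finite stopping time for $(\mathcal B_s)$, and it is continuous in $t$. The segment $\eta[0,t]$ and the driving function stopped at $s(t)$ determine each other, so $\F_t$ and $\mathcal B_{s(t)}$ agree up to null sets. By optional stopping, $N_{s(t)}$ is the required version.
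\end{proof}

\begin{lemma}\label{lem-disintegrate}
Let $K,K'$ be sub-probability kernels between two standard Borel spaces, and let $m,m'$ be countable sums of finite measures on the first space. If $m\otimes K\ll m'\otimes K'$, then $K(x)\ll K'(x)$ for $m$-a.e.\ $x$. If $m\otimes K$ and $m'\otimes K'$ are not mutually singular, then there is a non-zero measure $n_1\ll m,m'$ such that $K(x)$ and $K'(x)$ are not mutually singular for $n_1$-a.e.\ $x$.
\end{lemma}
\begin{proof}
Replacing $m,m'$ by equivalent finite measures changes no null sets, so we assume that they are finite. Let $n$ be a finite measure with $n\ll m\otimes K$ and $n\ll m'\otimes K'$. Write $n=n_1\otimes N$ with a probability kernel $N$. Then $n_1\ll m,m'$. If $f$ is the density of $n$ with respect to $m\otimes K$, then by uniqueness of disintegration, $N(x)$ is proportional to $f(x,\cdot)K(x)$ for $n_1$-a.e.\ $x$. Hence $N(x)\ll K(x)$, and similarly $N(x)\ll K'(x)$. For the first claim take $n=m\otimes K$; the claim is trivial where $K(x)=0$. For the second, take $n$ to be the common part of the two measures.
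\end{proof}

\small
\begin{thebibliography}{LSW03}

\bibitem[BCD79]{BCD79} A.~Bernard, E.~A. Campbell and A.~M. Davie. Brownian motion and generalized analytic and inner functions. \emph{Ann. Inst. Fourier} 29 (1979).

\bibitem[Bef08]{Bef08} V.~Beffara. The dimension of the SLE curves. \emph{Ann. Probab.} 36 (2008).

\bibitem[Bis94]{Bis94} C.~J. Bishop. Some homeomorphisms of the sphere conformal off a curve. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 19 (1994).

\bibitem[BJ24]{BJ24} G.~Baverez and A.~Jego. The CFT of SLE loop measures and the Kontsevich--Suhov conjecture. arXiv:2407.09080.

\bibitem[BJ25]{BJ25} G.~Baverez and A.~Jego. Conformal welding and the matter--Liouville--ghost factorisation. arXiv:2502.17076.

\bibitem[Dub09]{Dub09} J.~Dub\'edat. Duality of Schramm--Loewner evolutions. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).

\bibitem[Fan26]{Fan26} S.~Fan. Cameron--Martin theorem for SLE welding measures. arXiv:2611.24875.

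\bibitem[FS25]{FS25} S.~Fan and J.~Sung. Quasi-invariance for SLE welding measures. Preprint, 2025.

\bibitem[HK95]{HK95} J.~Heinonen and P.~Koskela. Definitions of quasiconformality. \emph{Invent. Math.} 120 (1995).

\bibitem[KK00]{KK00} S.~Kallunki and P.~Koskela. Exceptional sets for the definition of quasiconformal mappings. \emph{Amer. J. Math.} 122 (2000).

\bibitem[KS07]{KS07} M.~Kontsevich and Y.~Suhov. On Malliavin measures, SLE, and CFT. \emph{Proc. Steklov Inst. Math.} 258 (2007).

\bibitem[KW16]{KW16} A.~Kemppainen and W.~Werner. The nested simple conformal loop ensembles in the Riemann sphere. \emph{Probab. Theory Related Fields} 165 (2016).

\bibitem[Law09]{Law09} G.~F. Lawler. Partition functions, loop measure, and versions of SLE. \emph{J. Stat. Phys.} 134 (2009).

\bibitem[LSW03]{LSW03} G.~F. Lawler, O.~Schramm and W.~Werner. Conformal restriction: the chordal case. \emph{J. Amer. Math. Soc.} 16 (2003).

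\bibitem[LW13]{LW13} G.~F. Lawler and B.~M. Werness. Multi-point Green's functions for SLE and an estimate of Beffara. \emph{Ann. Probab.} 41 (2013).

\bibitem[NW09]{NW09} P.~Nolin and W.~Werner. Asymmetry of near-critical percolation interfaces. \emph{J. Amer. Math. Soc.} 22 (2009).

\bibitem[PR99]{PR99} F.~Przytycki and S.~Rohde. Rigidity of holomorphic Collet--Eckmann repellers. \emph{Ark. Mat.} 37 (1999).

\bibitem[RS05]{RS05} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161 (2005).

\bibitem[Sch00]{Sch00} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118 (2000).

\bibitem[Sch01]{Sch01} O.~Schramm. A percolation formula. \emph{Electron. Comm. Probab.} 6 (2001).

\bibitem[SW05]{SW05} O.~Schramm and D.~B. Wilson. SLE coordinate changes. \emph{New York J. Math.} 11 (2005).

\bibitem[Wer08]{Wer08} W.~Werner. The conformally invariant measure on self-avoiding loops. \emph{J. Amer. Math. Soc.} 21 (2008).

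\bibitem[Xie26]{Xie26} Z.~Xie. Uniqueness of generalized conformal restriction measures. arXiv:2611.13809.

\bibitem[Zha08a]{Zha08a} D.~Zhan. Reversibility of chordal SLE. \emph{Ann. Probab.} 36 (2008).

\bibitem[Zha08b]{Zha08b} D.~Zhan. Duality of chordal SLE. \emph{Invent. Math.} 174 (2008).

\bibitem[Zha10]{Zha10} D.~Zhan. Duality of chordal SLE, II. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010).

\bibitem[Zha21]{Zha21} D.~Zhan. SLE loop measures. \emph{Probab. Theory Related Fields} 179 (2021).

\end{thebibliography}

\end{document}
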